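\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{unmthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Zero-free regions for $\GL(4)\times\GL(2)$]{Zero-free regions without exceptional zeros\\ for $\GL(4)\times\GL(2)$ $L$-functions}
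\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be any cuspidal representation of $\GL(4)$ over a number field, and let $\pi$ be a non-dihedral cuspidal representation of $\GL(2)$ whose central character has finite order. We prove that $L(s,\Pi\times\pi)$ has a zero-free region of de la Vall\'ee Poussin type with no Landau--Siegel zero. The same holds for $L(s,\Pi\times\sym^2\pi)$ unless $\Pi$ is a twist of $\sym^3\pi$. For symplectic $\Pi$ this was known only when $\Pi$ is built from forms on $\GL(2)$. The new cases include the degree $8$ convolution of a Siegel modular form with a newform. They rely on the triality lift of Chenevier and Gan.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $F$ be a number field. Let $\Pi$ and $\pi$ be unitary cuspidal automorphic representations of $\GL_n(\A_F)$ and $\GL_2(\A_F)$, with analytic conductors $C(\Pi)$ and $C(\pi)$. For $\Re(s)>1$, their Rankin--Selberg $L$-function is an Euler product whose unramified factors are
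\[
\prod_{i=1}^{n}\prod_{j=1}^{2}\Bigl(1-\frac{\alpha_{i,\Pi}(v)\alpha_{j,\pi}(v)}{q_v^{s}}\Bigr)^{-1}.
\]
Its zeros near the line $\Re(s)=1$ govern the correlation between the Hecke eigenvalues of $\Pi$ and those of $\pi$.

When $n=1$ and $F=\Q$, these are the $L$-functions of modular forms. For a newform $f$ of even weight $k$ and squarefree level $N$, Creech, Hamieh, Khunger, Sinha, Streipel and Tsang \cite{CHKSST} showed that $L(s,f)$ has no zero with
\[
\Re(s)>1-\frac{1}{16.9309\,\log(kN\max(1,|\Im(s)|))}.
\]
Such a region admits no exception, and this is what makes the resulting estimates for sums over primes uniform in $f$. The classical argument by itself leaves room for one real zero close to $1$, the exceptional or Landau--Siegel zero. Removing it is a separate problem, which has been solved for only a short list of families.

Hoffstein and Ramakrishnan \cite{HR} solved it for $\GL(2)$, building on \cite{GHL}, and Banks \cite{Banks} completed the case of $\GL(3)$. Ramakrishnan and Wang \cite{RW1} treated $\GL(2)\times\GL(2)$, and Luo \cite{Luo} treated $\GL(3)\times\GL(2)$. Thorner \cite{Tho1} treated convolutions of symmetric powers of holomorphic Hilbert modular forms. For $\GL(1)$, exceptional zeros were eliminated in 2026 by the zero-free half-planes of \cite{OpenAI} and \cite{Liu}. For a general Rankin--Selberg $L$-function, Thorner \cite{Tho2} has proved a region of Siegel type, which is ineffective and much narrower than the classical one.

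The next case is $n=4$. The strongest results that we know of there are due to Thorner and Zhao; see also \cite{Zhao}.

\begin{unmthm}[{\cite[Theorem 1.3]{TZ}}]
Let $\pi,\pi',\pi''$ be non-dihedral, pairwise twist-inequivalent cuspidal representations of $\GL_2(\A_F)$, and let $\chi$ be an idele class character. Then
\[
L(s,\pi\times\pi'\times\pi'')\qquad\text{and}\qquad L(s,\sym^3\pi\times(\sym^2\pi'\otimes\chi))
\]
have no exceptional zero. The same is true of $L(s,\sym^3\pi\times\pi')$ if $\sym^3\pi\not\cong\sym^3\pi'\otimes\omega_{\pi'}^{-2}$.
\end{unmthm}

In these results the factor of degree $4$ is a lift from $\GL(2)$. Our purpose is to allow an arbitrary factor of degree $4$. We assume that the central character of $\pi$ satisfies
\begin{equation}\label{eq:star}
\omega_{\pi,v}(-1)=1\quad\text{for every complex place $v$ of $F$}.
\end{equation}
This is automatic if $F$ is totally real or if $\omega_\pi$ has finite order.

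\begin{thm}\label{thm:main}
There is an effectively computable constant $c>0$, depending only on $F$, with the following property. Let $\Pi$ be a unitary cuspidal representation of $\GL_4(\A_F)$. Let $\pi$ be a non-dihedral unitary cuspidal representation of $\GL_2(\A_F)$ satisfying \eqref{eq:star}. Then $L(s,\Pi\times\pi)\neq0$ in the region
\begin{equation}\label{eq:region}
\Re(s)\geq 1-\frac{c}{\log\bigl(C(\Pi)C(\pi)(|\Im(s)|+3)\bigr)}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:sym2}
Let $\Pi$ and $\pi$ be as in Theorem \ref{thm:main}, and suppose that $\Pi$ is not a twist of $\sym^3\pi$. Then $L(s,\Pi\times\sym^2\pi)\neq0$ in the region \eqref{eq:region}.
\end{thm}

Neither theorem assumes the Ramanujan conjecture, self-duality, or any condition on the ramification. In particular, Maass forms are allowed. Both theorems are uniform in twists, since a character can be absorbed into $\Pi$.

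For example, let $\mathcal F$ be a Siegel eigenform of degree $2$ whose transfer to $\GL(4)$ is cuspidal, and let $f$ be a non-CM newform. Theorem \ref{thm:main} shows that no Dirichlet twist of the degree $8$ function $L(s,\mathcal F\times f)$ has an exceptional zero. The corresponding statement for the spinor $L$-function of $\mathcal F$ itself is still open.

\begin{remark}\label{rem:dependence}
When $\Pi$ is symplectic, we use a theorem of Chenevier and Gan \cite{CG} and a theorem of Arthur \cite{Arthur}. As is pointed out in \cite{CG}, these rest on the stable twisted trace formula, and hence on the twisted weighted fundamental lemma. Our theorems inherit this dependence for symplectic $\Pi$. The other cases do not use these two results.
\end{remark}

\begin{remark}
Our results fall short of the natural goals in two respects. First, the region \eqref{eq:region} has the classical shape. We obtain no analogue in higher rank of the half-planes now known for $\GL(1)$. Second, we cannot allow $\pi$ to be dihedral. In that case $L(s,\Pi\times\pi)$ is a standard $L$-function of degree $4$ over a quadratic extension, and exceptional zeros of these have not been ruled out.
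\end{remark}

The proof follows the strategy of Hoffstein and Ramakrishnan, applied to the lift $\Pi\boxtimes\pi$ on $\GL(8)$ constructed in \cite{CG}. Two obstacles have to be overcome. The lift is specified only outside an unknown finite set of places, so its existence gives no bound for its conductor. We supply such a bound in Proposition \ref{prop:conductor}. The lift also need not be cuspidal. We deal with this by showing that its constituents are orthogonal, and that an orthogonal constituent of degree $4$ cannot carry the exceptional zero.

\subsection{Organization of the paper}
Section \ref{sec:prep} describes the method and states the results that we quote. Section \ref{sec:notation} fixes notation and proves two preliminary lemmas. In Section \ref{sec:positivity} we derive a uniqueness statement from positivity, and use it to settle the case of non-symplectic $\Pi$. Section \ref{sec:lift} studies the lift to $\GL(8)$ and bounds its conductor. Theorems \ref{thm:main} and \ref{thm:sym2} are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

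\section{Preparation for the Proof of Theorem \ref{thm:main}}\label{sec:prep}

\subsection{Isolating an exceptional zero}
Suppose that $L(s,\rho\times\wt\rho')$ and $L(s,\rho\times\wt\xi)$ vanish at the same real point $\beta$, where $\rho,\rho',\xi$ are cuspidal and unrelated. Put $\Sigma=\rho\boxplus\rho'\boxplus\xi$. Then $L(s,\Sigma\times\wt\Sigma)$ has a pole of order $3$ at $s=1$ and a zero of order at least $4$ at $\beta$. The coefficients of its logarithm are nonnegative, so $\beta$ cannot be very close to $1$.

Thus an exceptional zero of $L(s,\rho\times\wt\rho')$ is ruled out once we find a second representation $\xi$ for which $L(s,\rho\times\wt\xi)/L(s,\rho\times\wt\rho')$ is holomorphic at $\beta$. This idea is due to Goldfeld, Hoffstein and Lieman \cite{GHL} and to Hoffstein and Ramakrishnan \cite{HR}. Its success depends on knowing the conductors of all the $L$-functions involved.

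\subsection{Rankin--Selberg $L$-functions: conductors and explicit formula}\label{sec:RS}
Let $E$ be a number field with absolute discriminant $D_E$. By a \emph{cuspidal} representation of \emph{degree} $n$ we mean a unitary cuspidal automorphic representation of $\GL_n(\A_E)$. An \emph{isobaric} representation is a finite isobaric sum of cuspidal ones, called its \emph{constituents}. It is determined by its Satake parameters at almost all places \cite{JS1}. A \emph{self-twist} of $\rho$ is a character $\xi$ with $\rho\otimes\xi\cong\rho$. A cuspidal representation of degree $2$ is \emph{dihedral} if it has a nontrivial self-twist.

We write $\varphi_{\rho,v}$ for the local Langlands parameter of $\rho_v$. At a finite place we regard it as a semisimple representation of $W_{E_v}\times\SU(2)$. Let $\varphi=(\varphi_v)$ be a family of $n$-dimensional parameters, almost all unramified. Let $a(\varphi_v)$ be the conductor exponents, and write the product of the archimedean $L$-factors as $\prod_{j=1}^{n[E:\Q]}\Gamma_\R(s+\mu_j)$. We put
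\[
C(\varphi)=D_E^{\,n}\prod_{v\nmid\infty}q_v^{a(\varphi_v)}\prod_j(3+|\mu_j|).
\]
This defines $C(\rho)$, and the tensor product of parameters defines $C(\rho\times\rho')$. The conductor is multiplicative in direct sums. By \cite{BH} and \cite[Lemma A.1]{Wat},
\begin{equation}\label{eq:BH}
\log C(\varphi\otimes\varphi')\ll\log C(\varphi)+\log C(\varphi'),
\end{equation}
where the implied constant depends on the dimensions and on $[E:\Q]$.

We use the following standard facts, which are collected in \cite[Section 2]{TZ} and \cite[Chapter 5]{IK}. A superscript $S$ means that the Euler factors at a finite set of places are omitted.

\begin{enumerate}
\item[(R1)] For cuspidal $\rho,\rho'$, the function $L(s,\rho\times\wt\rho')$ has the usual functional equation and does not vanish on $\Re(s)\ge1$. It is entire unless $\rho'\cong\rho\otimes|\det|^{it}$ with $t\in\R$. In that case its only pole is a simple one at $1+it$. Its complex conjugate is $L(\bar s,\rho'\times\wt\rho)$.

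\item[(R2)] If $\rho$ is cuspidal of degree $n$, then $\varphi_{\rho,v}=\bigoplus_i\varphi_i\otimes|\cdot|^{e_i}$. Here each $\varphi_i$ is irreducible with bounded image, and $|e_i|\le\frac12-\frac1{n^2+1}$ \cite{LRS,MS}. Hence, in degrees at most $8$, omitting finitely many Euler factors does not change the order of a Rankin--Selberg $L$-function at a point with $\Re(s)>63/65$.

\item[(R3)] If $\Sigma$ is isobaric, then $-\frac{L'}{L}(s,\Sigma\times\wt\Sigma)$ has nonnegative Dirichlet coefficients \cite{HR}. The Hadamard factorization therefore gives, for $0<\eta\le1$,
\begin{equation}\label{eq:explicit}
\sum_{z}\Re\frac1{1+\eta-z}\le\sum_{p}\Re\frac1{1+\eta-p}+O\bigl(\log C(\Sigma\times\wt\Sigma)\bigr).
\end{equation}
Here $p$ runs over the poles of the cuspidal Rankin--Selberg factors of $L(s,\Sigma\times\wt\Sigma)$. The variable $z$ runs over any collection of their nontrivial zeros. The implied constant depends only on the degree of $\Sigma$.

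\item[(R4)] For cuspidal $\rho$, the functions $L^S(s,\rho,\wedge^2)$ and $L^S(s,\rho,\sym^2)$ are meromorphic and do not vanish at $s=1$ \cite{Sha}. If $\rho$ is self-dual, exactly one of them has a pole there. We call $\rho$ \emph{orthogonal} if it is the second.
\end{enumerate}

\subsection{Functorial lifts}\label{sec:lifts}
For $\pi$ cuspidal of degree $2$, put
\[
\Ad\pi=\sym^2\pi\otimes\omega_\pi^{-1},\qquad A^3\pi=\sym^3\pi\otimes\omega_\pi^{-1},\qquad A^4\pi=\sym^4\pi\otimes\omega_\pi^{-2}.
\]
On parameters, the Clebsch--Gordan formula gives
\begin{equation}\label{eq:CG}
\begin{aligned}
\pi\otimes\wt\pi&=\one\oplus\Ad\pi, & \pi\otimes\Ad\pi&=\pi\oplus A^3\pi,\\
\wt\pi\otimes A^3\pi&=\Ad\pi\oplus A^4\pi, &\qquad \Ad\pi\otimes\Ad\pi&=\one\oplus\Ad\pi\oplus A^4\pi.
\end{aligned}
\end{equation}

\begin{enumerate}
\item[(L1)] The following lifts exist as isobaric representations, compatibly with the local Langlands correspondence at every place:
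\begin{itemize}
\item $\Ad\pi$, $A^3\pi$ and $A^4\pi$ \cite{GJ,KS,Kim};
\item $\pi\boxtimes\rho$, for $\rho$ of degree at most $3$ \cite{Ram,KS};
\item $\wedge^2\Pi$, for $\Pi$ of degree $4$ \cite{Kim,Hen};
\item the base change $\rho_K$ to a quadratic extension $K/E$ \cite{AC}.
\end{itemize}

\item[(L2)] The lift $\Ad\pi$ is cuspidal exactly when $\pi$ is non-dihedral \cite{GJ}. For such $\pi$ and cuspidal $\rho$ of degree $3$, the lift $\pi\boxtimes\rho$ is cuspidal unless $\rho$ is a twist of $\Ad\pi$ \cite{RW2}. Let $\varepsilon_K$ be the character of a quadratic extension $K/E$, and let $\rho$ be cuspidal. Then $\rho_K$ is cuspidal unless $\varepsilon_K$ is a self-twist of $\rho$. Two cuspidal representations with the same cuspidal base change differ by a power of $\varepsilon_K$ \cite{AC}.

\item[(L3)] Let $\Pi$ be cuspidal of degree $4$, and suppose that $\Pi\cong\wt\Pi\otimes\nu$ for some character $\nu$. Then $\Pi$ is a tensor product $\pi_1\boxtimes\pi_2$, an Asai transfer from a quadratic extension, a transfer from $\GSp(4)$, or an automorphic induction from a quadratic extension \cite[Theorem 1.1]{AR}.

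\item[(L4)] Let $\pi_0$ be cuspidal of degree $2$ with trivial central character. Let $\Pi_0$ be self-dual and cuspidal of degree $4$, and suppose that $L^S(s,\Pi_0,\wedge^2)$ has a pole at $s=1$. Then some automorphic representation of $\GL_8(\A_E)$ has the Satake parameters of $\Pi_{0,v}\otimes\pi_{0,v}$ at almost all places $v$ \cite[Theorems 1.1(ii) and 5.3]{CG}.

\item[(L5)] Every local parameter of an orthogonal cuspidal representation preserves a nondegenerate symmetric bilinear form \cite[Theorems 1.4.2 and 1.5.3]{Arthur}.

\item[(L6)] Let $\pi$ be cuspidal of degree $2$ with $A^3\pi$ cuspidal, and let $\xi$ be a unitary character. Then $L(s,\Ad\pi\otimes\xi)$ and $L(s,A^4\pi\otimes\xi)$ have no real zero $\beta\ge1-c_0/\log(C(\pi)C(\xi))$, where $c_0>0$ is absolute and effective. See \cite{HR,Banks,RW1} and \cite[Proposition 1.1(2) and Theorem 1.5]{TZ}.
\end{enumerate}

\section{Notation and Preliminary Lemmas}\label{sec:notation}

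From now on, implied constants are effective and depend only on $F$. We fix $Q\geq3$ and a real number $\beta$ with
\begin{equation}\label{eq:beta}
1-\frac{c}{\log Q}\le\beta<1,
\end{equation}
where $c>0$ is sufficiently small in terms of $F$. The letter $E$ denotes an extension of $F$ with $[E:F]\le4$ and $\log D_E\ll\log Q$. All isobaric representations in Rankin--Selberg products have constituents of degree at most $8$.

An isobaric representation $\rho$ over $E$ is \emph{bounded} if $\log C(\rho)\ll\log Q$. A collection of cuspidal representations is \emph{jointly bounded} if $\log C(\rho\times\wt\rho')\ll\log Q$ for all members $\rho,\rho'$. By \eqref{eq:BH}, a collection of bounded representations is jointly bounded. More generally, \eqref{eq:BH} gives the following rule, which we use without further comment:

\smallskip
\emph{If at every place a parameter is a direct summand of a fixed tensor product of parameters of bounded representations and their duals, then its conductor is $Q^{O(1)}$.}
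\smallskip

For instance, the lifts in (L1) other than base change take bounded representations to bounded ones. A self-twist $\xi$ of a bounded $\rho$ is bounded, because $\xi_v$ is a summand of $\varphi_{\rho,v}\otimes\varphi_{\rho,v}^\vee$. If $\rho$ and $\varepsilon_K$ are bounded, then $\log D_K\ll\log Q$, and $\rho_K$ is bounded because $L(s,\rho_K)=L(s,\rho)L(s,\rho\otimes\varepsilon_K)$.

Let $\Pi$ be cuspidal of degree $4$ over $E$. We say that $\Pi$ is \emph{symplectic with similitude} $\nu$ if the character $\nu$ is a constituent of $\wedge^2\Pi$. In that case $\Pi\cong\wt\Pi\otimes\nu$ and $\omega_\Pi=\nu^2$ \cite{JS2}. We say that $\Pi$ is \emph{of tensor type} if there is an extension $K/E$ of degree at most $2$ such that
\[
\Pi_K\cong\pi_1\boxtimes\pi_2\qquad\text{and}\qquad\wedge^2\Pi\cong\wedge^2\Pi\otimes\varepsilon_K .
\]
Here $\pi_1,\pi_2$ are cuspidal of degree $2$ over $K$, and $\varepsilon_K=\one$ if $K=E$. If $\Pi$ is bounded, then so is $\varepsilon_K$.

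\begin{lem}\label{lem:classification}
Let $\Pi$ be cuspidal of degree $4$, with no nontrivial self-twist, and suppose that $\Pi\cong\wt\Pi\otimes\nu$. Then $\Pi$ is symplectic with similitude $\nu$, or $\Pi$ is of tensor type.
\end{lem}

\begin{proof}
We go through the cases in (L3). An automorphic induction has a nontrivial self-twist, so it does not occur. A transfer from $\GSp(4)$ is symplectic with some similitude $\nu'$. Then $\nu'/\nu$ is a self-twist of $\Pi$, so $\nu'=\nu$. A tensor product is of tensor type with $K=E$.

Finally, the base change to $K$ of an Asai transfer from $K$ is a tensor product. At almost every place inert in $K$, the Satake parameters of the transfer have the form $\alpha,\alpha',\delta,-\delta$ with $\delta^2=\alpha\alpha'$. Their pairwise products are $\pm\delta^2,\pm\alpha\delta,\pm\alpha'\delta$. This multiset is stable under a change of sign, so $\varepsilon_K$ is a self-twist of $\wedge^2\Pi$.
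\end{proof}

The next lemma will allow us to remove central characters.

\begin{lem}\label{lem:sqrt}
Let $\omega$ be a bounded unitary idele class character of $F$ with $\omega_v(-1)=1$ at every complex place. There is a quadratic extension $K/F$, with $\log D_K\ll\log Q$, such that $\omega_K=\omega\circ N_{K/F}$ is the square of a unitary idele class character.
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the product of the primes at which $\omega$ ramifies. It has $O(\log Q)$ prime factors. By the prime ideal theorem for narrow ideal classes, there is a prime $\mathfrak p\nmid\mathfrak a$ of norm $O((\log Q)^2)$ such that $\mathfrak{ap}$ has a totally positive generator $d$. Put $K=F(\sqrt{-d})$. Then $\log D_K\ll\log Q$.

Let $w$ be a place of $K$ above $v$. If $v$ is real or divides $\mathfrak a$, then $K_w/F_v$ is quadratic, so $-1$ has norm $1$. At every other place, $\omega_v(-1)=1$. Hence $\omega_K$ is trivial on $\prod_w\{\pm1\}$.

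An element of $K^\times$ that is a square at every place is a square. The image of $\prod_w\{\pm1\}$ is therefore the kernel of squaring on the idele class group of $K$. This group is the product of $\R$ and a compact group, so squaring is a quotient map onto a closed subgroup. Thus $x^2\mapsto\omega_K(x)$ is a unitary character of that subgroup, and any unitary extension of it is a square root of $\omega_K$.
\end{proof}

\section{A Positivity Argument via an Isobaric Sum}\label{sec:positivity}

We say that two jointly bounded cuspidal representations $\rho,\rho'$ of \emph{different degrees} are \emph{matched} if
\[
L(\beta,\rho\times\wt\rho')=0 .
\]
By (R1), this relation is symmetric. The following form of Page's theorem says that a representation has at most one partner. Results of this type appear in \cite{HR} and \cite{HT}.

\begin{prop}\label{prop:unique}
Let $\rho,\rho',\xi$ be jointly bounded cuspidal representations, with $\rho$ and $\rho'$ matched. If $L(\beta,\rho\times\wt\xi)=0$, then $\xi\cong\rho'$.
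\end{prop}

\begin{proof}
Suppose that $\xi\not\cong\rho'$. Put $\Sigma=\rho\boxplus\rho'\boxplus\xi$. Let $\epsilon>0$ be small, and set
\[
\eta=\frac{\epsilon}{\log Q},\qquad h(t)=\frac{\eta^2}{\eta^2+t^2}.
\]
We may assume that $c\le\epsilon^2$, so that $1-\beta\le\epsilon\eta$. Multiply \eqref{eq:explicit} by $\eta$. A pole at $1+it$ then contributes $h(t)$, and a zero at $\beta+it$ contributes at least $(1+\epsilon)^{-2}h(t)$. Hence
\begin{equation}\label{eq:PZ}
(1+\epsilon)^{-2}Z\le P+O(\epsilon),
\end{equation}
where $P$ is the sum of $h(t)$ over the poles, and $Z$ is the sum of $h(t)$ over any collection of zeros on the line $\Re(s)=\beta$.

The three diagonal factors contribute $3$ to $P$. The factors $L(s,\rho\times\wt\rho')$ and $L(s,\rho\times\wt\xi)$, together with their duals, vanish at $\beta$ and contribute $4$ to $Z$. There are three cases.

If $\xi$ is not a twist of $\rho$ or of $\rho'$ by any $|\det|^{it}$, then $P=3$ and $Z\ge4$.

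If $\xi\cong\rho'\otimes|\det|^{it}$, then $t\ne0$ and $P=3+2h(t)$. Since $L(s,\rho\times\wt\xi)=L(s-it,\rho\times\wt\rho')$, each of the four factors above has a further zero at one of the points $\beta\pm it$. Thus $Z\ge4+4h(t)$.

If $\xi\cong\rho\otimes|\det|^{it}$, where now $t=0$ is allowed, then $P=3+2h(t)$. The factor $L(s,\xi\times\wt\rho')$ vanishes at $\beta-it$, and its dual vanishes at $\beta+it$. Thus $Z\ge4+2h(t)$.

In every case $Z\ge P+1$ and $P\le5$. This contradicts \eqref{eq:PZ} when $\epsilon$ is small enough.
\end{proof}

For the rest of this section, $\pi$ is a bounded non-dihedral cuspidal representation of degree $2$ over $E$, and $\rho$ is one of $\one$, $\pi$ and $\Ad\pi$. We put $\nu=\omega_\pi$ if $\rho=\pi$, and $\nu=\one$ otherwise. Thus $\rho\cong\wt\rho\otimes\nu$. Part (a) of the next corollary is a case of \cite[Theorem 1.7]{TZ}.

\begin{cor}\label{cor:matched}
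Let $\Pi$ be a bounded cuspidal representation of degree $4$ that is matched with $\rho$.
\begin{enumerate}
\item[(a)] $\Pi$ has no nontrivial self-twist.
\item[(b)] $\Pi\cong\wt\Pi\otimes\nu$.
\item[(c)] Let $K/E$ be quadratic, with $\log D_K\ll\log Q$. Then $\pi_K$ is cuspidal and non-dihedral, and $\Pi_K$ is cuspidal and matched with $\rho_K$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\xi$ be a self-twist of $\Pi$. It is bounded, and comparing central characters gives $\xi^4=\one$. Replacing $\rho$ by $\rho\otimes\xi$ does not change $L(s,\Pi\times\wt\rho)$, so $\rho\otimes\xi\cong\rho$ by Proposition \ref{prop:unique}. Now $\one$ and $\pi$ have no nontrivial self-twist, and a self-twist of $\Ad\pi$ has order dividing $3$. This proves (a).

By (R1), the function $L(s,\rho\times\wt\Pi)=L(s,\wt\rho\times(\wt\Pi\otimes\nu))$ vanishes at $\beta$. So $\rho$ is matched with both $\Pi$ and $\wt\Pi\otimes\nu$, and (b) follows from Proposition \ref{prop:unique}.

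None of $\Pi$, $\pi$ and $\Ad\pi$ has a self-twist of order $2$, so all three remain cuspidal over $K$. In particular $\pi_K$ is non-dihedral. Finally,
\[
L(s,\Pi_K\times\wt\rho_K)=L(s,\Pi\times\wt\rho)\,L(s,(\Pi\otimes\varepsilon_K)\times\wt\rho),
\]
and the last factor is entire. This proves (c).
\end{proof}

We now dispose of representations of tensor type. Triple products are treated by auxiliary series of a similar kind in \cite{Zhao} and \cite{TZ}. Here we have to take care that the factors $\pi_1$ and $\pi_2$ are determined only up to twist, and need not be bounded.

\begin{prop}\label{prop:tensor}
Suppose that $[E:F]\le2$. A bounded cuspidal representation of degree $4$ that is matched with $\rho$ is not of tensor type.
\end{prop}

\begin{proof}
Suppose that $\Pi$ is such a representation and is of tensor type. By Corollary \ref{cor:matched}(c), we may pass to the field $K$ in the definition and assume that $\Pi=\pi_1\boxtimes\pi_2$. A self-twist of $\pi_i$ is a self-twist of $\Pi$, so both $\pi_i$ are non-dihedral by Corollary \ref{cor:matched}(a). Put $A_i=\Ad\pi_i$. At every place we have the identity of parameters
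\[
\Pi\otimes\wt\Pi=(\one\oplus A_1)\otimes(\one\oplus A_2).
\]
Hence $A_1$ and $A_2$ are bounded. Moreover $A_1\not\cong A_2$, since $L(s,\Pi\times\wt\Pi)$ has only a simple pole at $s=1$.

\smallskip
\emph{The cases $\rho=\one$ and $\rho=\pi$.} By \eqref{eq:CG},
\[
L^S\bigl(s,\Pi\times(A_1\boxtimes\wt\rho)\bigr)=L^S(s,\Pi\times\wt\rho)\,L^S\bigl(s,A^3\pi_1\times(\pi_2\boxtimes\wt\rho)\bigr).
\]
The last factor is holomorphic at $\beta$, so the left side vanishes there. Thus $L(\beta,\Pi\times\wt\xi)=0$ for some constituent $\xi$ of the bounded representation $A_1\boxtimes\rho$. Proposition \ref{prop:unique} gives $\xi\cong\rho$.

It follows that $L^S(s,A_1\times(\rho\boxtimes\wt\rho))$ has a pole at $s=1$, so $A_1$ is a constituent of $\rho\boxtimes\wt\rho$. This is impossible if $\rho=\one$. If $\rho=\pi$, it gives $A_1\cong\Ad\pi$. By symmetry $A_2\cong\Ad\pi$ as well, which contradicts $A_1\not\cong A_2$.

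\smallskip
\emph{The case $\rho=\Ad\pi$.} After relabelling, we may assume that $A_2\not\cong\rho$. Then $\rho$ is not a twist of $A_2$ either. Indeed, suppose that $\rho\cong A_2\otimes\chi$. Central characters give $\chi^3=\one$, and self-duality shows that $\chi^2$ is a self-twist of $A_2$. Then $\chi=\chi^4$ is a self-twist too, and $\rho\cong A_2$.

By (L2), $U=\pi_2\boxtimes\rho$ is therefore cuspidal of degree $6$. Consider the collection consisting of $U$, $\wt\pi_1$ and the constituents of $A_2\boxtimes\wt\pi_1$. It is jointly bounded. To see this, note that the parameter of any product $\xi\times\wt\xi'$ formed from it is a summand of a tensor product built from $\rho$, $A_2$ and one of
\[
\pi_1\otimes\pi_2=\Pi,\qquad\wt\Pi,\qquad\pi_1\otimes\wt\pi_1=\one\oplus A_1,\qquad\pi_2\otimes\wt\pi_2=\one\oplus A_2 .
\]
Since $L(s,U\times\pi_1)=L(s,\Pi\times\rho)$, the representation $U$ is matched with $\wt\pi_1$. By \eqref{eq:CG},
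\[
L^S\bigl(s,U\times(A_2\boxtimes\pi_1)\bigr)=L^S(s,U\times\pi_1)\,L^S\bigl(s,A^3\pi_2\times(\rho\boxtimes\pi_1)\bigr),
\]
and this vanishes at $\beta$. Proposition \ref{prop:unique} shows that $\wt\pi_1$ is a constituent of $A_2\boxtimes\wt\pi_1$. As before, $A_2$ is then a constituent of $\pi_1\boxtimes\wt\pi_1=\one\boxplus A_1$, which is a contradiction.
\end{proof}

\section{Bounds for the Auxiliary Lift to $\GL(8)$}\label{sec:lift}

Throughout this section, $[E:F]\le2$ and we make the following assumptions.
\begin{itemize}
\item $\Pi$ is bounded, cuspidal of degree $4$, and symplectic with similitude $\nu$.
\item $\pi$ is bounded, cuspidal of degree $2$, and non-dihedral.
\item There are unitary characters $\chi_1,\chi_2$ with $\nu=\chi_1^2$ and $\omega_\pi=\chi_2^2$.
\end{itemize}
We do not assume that $\chi_1$ and $\chi_2$ are bounded.

\subsection{The type of the lift}

\begin{lem}\label{lem:lift}
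There is an isobaric representation $T$ of degree $8$ such that $\varphi_{T,v}=\varphi_{\Pi,v}\otimes\varphi_{\pi,v}$ for almost all $v$. Every constituent of $T\otimes(\chi_1\chi_2)^{-1}$ is self-dual and orthogonal.
\end{lem}

\begin{proof}
Put $\Pi_0=\Pi\otimes\chi_1^{-1}$ and $\pi_0=\pi\otimes\chi_2^{-1}$. Both have trivial central character, and (L4) applies to them. By \cite{Lan}, the Satake parameters of the resulting representation are those of a sum $\boxplus_i\,\sigma_i\otimes|\det|^{r_i}$, with $\sigma_i$ unitary cuspidal and $r_i\in\R$.

We first show that every $r_i$ is zero, by the weak Ramanujan argument used in \cite{Kim}. Let $\delta>0$. For $\rho\in\{\Pi_0,\wedge^2\Pi_0,\pi_0\}$, the series $\sum_v|a_\rho(v)|^2q_v^{-s}$ converges for $s>1$, where $a_\rho(v)$ is the sum of the Satake parameters. Since $\sum_vq_v^{-1}$ diverges, there are infinitely many $v$ at which all three of these coefficients are at most $q_v^\delta$ in absolute value.

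At such a place, the characteristic polynomials of the Satake classes of $\Pi_0$ and $\pi_0$ have coefficients $O(q_v^\delta)$. So the Satake parameters of $\Pi_0\otimes\pi_0$, and their inverses, are $O(q_v^{2\delta})$. On the other hand, the absolute values of the Satake parameters of $\sigma_i\otimes|\det|^{r_i}$ have geometric mean $q_v^{-r_i}$. Hence $|r_i|\le2\delta$, and so $r_i=0$. We put $T_0=\boxplus_i\sigma_i$ and $T=T_0\otimes\chi_1\chi_2$.

Next we have
\begin{equation}\label{eq:wedge}
L^S(s,T_0,\wedge^2)=L^S(s,\wedge^2\Pi_0\times\Ad\pi)\,L^S(s,\Pi_0,\sym^2).
\end{equation}
By (R4), the second factor has no pole at $s=1$. Suppose that the first factor has one. Then
\[
\wedge^2\Pi_0=\one\boxplus\Ad\pi\boxplus\tau,
\]
where $\tau$ is isobaric of degree $2$ and has trivial central character. For a four-dimensional representation $V$ of determinant $1$, we have $V\otimes V^\vee=\one\oplus\wedge^2(\wedge^2V)$. Therefore
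\[
L^S(s,\Pi_0\times\wt\Pi_0)=\zeta_E^S(s)^2\,L^S(s,\Ad\pi)^2\,L^S(s,\tau)\,L^S(s,\Ad\pi\times\tau).
\]
By (R1), the right side has at least a double pole at $s=1$. This contradicts the cuspidality of $\Pi_0$. So \eqref{eq:wedge} has no pole at $s=1$.

We also have
\[
L^S(s,T_0,\wedge^2)=\prod_iL^S(s,\sigma_i,\wedge^2)\prod_{i<j}L^S(s,\sigma_i\times\sigma_j).
\]
No factor on the right vanishes at $s=1$, so no factor has a pole there. In particular $\sigma_j\not\cong\wt\sigma_i$ for $i\ne j$. Since $T_0$ is self-dual, each $\sigma_i$ is self-dual. By (R4), each $\sigma_i$ is orthogonal.
\end{proof}

\subsection{The conductor of the lift}

The comparison of local factors in the next proof is the standard one, by means of highly ramified twists. It does not suffice by itself. The known bounds towards the Ramanujan conjecture do not prevent two Satake parameters of $\Pi_v\otimes\pi_v$ from having ratio $q_v$, and at such a place $T$ could a priori be ramified. Orthogonality excludes this.

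\begin{prop}\label{prop:conductor}
The representation $T$ is unramified at every finite place where $\Pi$ and $\pi$ are unramified. Moreover, $T$ is bounded.
\end{prop}

\begin{proof}
Write $\varphi_v=\varphi_{T,v}$ and $\psi_v=\varphi_{\Pi,v}\otimes\varphi_{\pi,v}$. Fix a nontrivial additive character of $\A_E/E$, and put
\[
\gamma(s,\varphi_v)=\epsilon(s,\varphi_v)\frac{L(1-s,\varphi_v^\vee)}{L(s,\varphi_v)},\qquad R_v(s)=\frac{\gamma(s,\varphi_v)}{\gamma(s,\psi_v)}.
\]

\smallskip
\emph{Step 1: the local ratios are constant.} Let $S$ be a finite set of places, containing the archimedean ones, outside which $\varphi_v=\psi_v$. For every idele class character $\chi$, the functional equations of $L(s,T\otimes\chi)$ and $L(s,\Pi\times(\pi\otimes\chi))$ give
\[
\prod_{v\in S}\frac{\gamma(s,\varphi_v\otimes\chi_v)}{\gamma(s,\psi_v\otimes\chi_v)}=1 .
\]
Suppose that $v$ is finite and $\chi_v$ is sufficiently ramified. Then both twisted parameters have $L$-factor $1$ and conductor exponent $8a(\chi_v)$, so the factor at $v$ is constant.

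By the Grunwald--Wang theorem, we may prescribe finite-order components $\chi_v$ at all places of $S$. Take $\chi$ trivial at the archimedean places and highly ramified at the finite places of $S$. This shows that $\prod_{v\mid\infty}R_v$ is constant. Now take $\chi$ trivial also at one finite place $v\in S$. This shows that $R_v$ is constant. Hence $R_v$ is constant at every finite place.

\smallskip
\emph{Step 2: the archimedean places.} Write the archimedean $L$-factors of $\varphi$ and $\psi$ as $\prod_j\Gamma_\R(s+\mu_j)$ and $\prod_j\Gamma_\R(s+\mu_j')$. By (R2), all the $\mu_j$ and $\mu_j'$ have real part greater than $-1$. The same holds for the duals, so the numerators of the archimedean $\gamma$-factors are holomorphic and nonzero for $\Re(s)\le0$.

By Step 1, the two products therefore have the same poles in $\Re(s)\le0$, with the same multiplicities. The poles of $\Gamma_\R(s+\mu)$ in this half-plane form a progression with difference $-2$, starting at $-\mu$ or at $-\mu-2$. A finite union of such progressions, counted with multiplicity, determines their starting points. So after reordering we have $|\mu_j-\mu_j'|\le2$ for all $j$. The archimedean part of $C(T)$ is thus $Q^{O(1)}$.

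\smallskip
\emph{Step 3: the ramified places.} Let $v$ be finite, and let $d(\varphi_v)\le8$ be the degree of $L(s,\varphi_v)^{-1}$ as a polynomial in $X=q_v^{-s}$. The order of $\gamma(s,\varphi_v)$ at $X=0$ is $a(\varphi_v)+d(\varphi_v)$, plus a term that depends only on the dimension and the additive character. Since $R_v$ is constant,
\[
a(\varphi_v)\le a(\psi_v)+8 .
\]
The places where $\Pi$ or $\pi$ ramifies therefore contribute $Q^{O(1)}$ to $C(T)$.

\smallskip
\emph{Step 4: the remaining places.} Let $\Pi$ and $\pi$ be unramified at the finite place $v$, and write $q=q_v$. It remains to show that $\varphi_v$ is unramified, that is, $d(\varphi_v)=8$. Let $\alpha_1,\dots,\alpha_8$ be the Frobenius eigenvalues of $\psi_v$. Up to a monomial in $X$,
\[
\gamma(s,\psi_v)=\prod_{i=1}^8\frac{1-\alpha_iX}{1-q\alpha_iX}.
\]
Every zero of this function in $\mathbb C^\times$ is a zero of $\gamma(s,\varphi_v)$, and hence of $L(s,\varphi_v)^{-1}$, to at least the same order. If no ratio $\alpha_i/\alpha_j$ equals $q$, there are eight such zeros, and we are done.

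Suppose then that some ratio equals $q$. Let the Satake parameters of $\Pi_v$ have absolute values $q^{\pm\theta_1},q^{\pm\theta_2}$, with $\theta_1\ge\theta_2\ge0$. Let those of $\pi_v$ have absolute values $q^{\pm\theta}$, with $\theta\ge0$. Applying (R2) to $\wedge^2\Pi$ and to $\Ad\pi$ gives
\[
\theta_1+\theta_2<\tfrac12,\qquad 2\theta<\tfrac12 .
\]
Order the $\alpha_i$ by decreasing absolute value. For $(i,j)\ne(1,8)$ we have
\[
\log_q|\alpha_i/\alpha_j|\le\max(\theta_1+\theta_2+2\theta,\,2\theta_1)<1 .
\]
Hence $\alpha_1=q\alpha_8$, and this is the only cancellation. As $|\alpha_1\alpha_8|=1$, we have $|\alpha_8|=q^{-1/2}$. It follows that $L(s,\varphi_v)^{-1}$ is divisible by $\prod_{i=2}^8(1-\alpha_iX)$.

Each linear factor of $L(s,\varphi_v)^{-1}$ comes from an irreducible summand $\chi\otimes S_k$ of $\varphi_v$. Here $\chi$ is an unramified character and $S_k$ is the $k$-dimensional irreducible representation of $\SU(2)$. There are at least seven such summands. By (R2), a summand with $k=1$ gives an inverse root of absolute value greater than $q^{-1/2}$. So the summand giving $\alpha_8$ has $k\ge2$. Counting dimensions, we find that
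\[
\varphi_v|_{\SU(2)}=S_2\oplus S_1^{\oplus6}.
\]
This representation preserves no nondegenerate symmetric form, because $S_2$ is symplectic and occurs once. Twisting by a character does not change the restriction to $\SU(2)$. This contradicts Lemma \ref{lem:lift} and (L5).
\end{proof}

\subsection{The constituents of the lift}

\begin{prop}\label{prop:constituents}
Suppose that $\Pi$ is neither of tensor type nor a twist of $\sym^3\pi$. Let $\sigma$ be a constituent of $T$. If $L(\beta,\sigma)=0$ or $L(\beta,\sigma\times\wt\pi)=0$, then $\sigma=T$. In particular, $T$ is then cuspidal.
\end{prop}

\begin{proof}
We first show that $T$ has no constituent $\sigma'$ of degree at most $3$. Otherwise
\[
L^S(s,T\times\wt\sigma')=L^S\bigl(s,\Pi\times(\pi\boxtimes\wt\sigma')\bigr)
\]
has a pole at $s=1$, so $\Pi$ is a constituent of $\wt\pi\boxtimes\sigma'$. This is impossible if $\sigma'$ has degree $1$. If $\sigma'$ has degree $2$, then $\Pi$ is of tensor type. If $\sigma'$ has degree $3$, then $\wt\pi\boxtimes\sigma'$ is not cuspidal. By (L2), $\sigma'$ is then a twist of $\Ad\pi$, and \eqref{eq:CG} shows that $\Pi$ is a twist of $\sym^3\pi$. Both conclusions contradict our hypothesis.

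Hence either $\sigma=T$, or $\sigma$ has degree $4$. Suppose the latter. By Proposition \ref{prop:conductor}, $\sigma$ is bounded, so it is matched with $\one$ or with $\pi$. By Corollary \ref{cor:matched}(a), it has no nontrivial self-twist. Put $\chi=\chi_1\chi_2$. By Lemma \ref{lem:lift}, $\sigma\otimes\chi^{-1}$ is orthogonal. Thus $\sigma\cong\wt\sigma\otimes\chi^2$, and $\sigma$ is not symplectic with similitude $\chi^2$. By Lemma \ref{lem:classification}, $\sigma$ is of tensor type. This contradicts Proposition \ref{prop:tensor}.
\end{proof}

\section{Proof of Zero-Free Region for $L(s,\Pi\times\pi)$}\label{sec:proof1}

Suppose that $\beta+it$ is a zero of $L(s,\Pi\times\pi)$ in the region \eqref{eq:region}. By (R1), $\beta<1$. Put
\[
Q=C(\Pi)C(\pi)(|t|+3),
\]
so that \eqref{eq:beta} holds. Replace $\Pi$ by $\Pi\otimes|\det|^{it}$ and $\pi$ by $\wt\pi$. Both are bounded, \eqref{eq:star} is preserved, and now $\Pi$ is matched with $\pi$.

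By Corollary \ref{cor:matched}, $\Pi$ has no nontrivial self-twist and $\Pi\cong\wt\Pi\otimes\omega_\pi$. By Proposition \ref{prop:tensor}, it is not of tensor type. Lemma \ref{lem:classification} then shows that $\Pi$ is symplectic with similitude $\omega_\pi$.

Let $E$ be the quadratic extension given by Lemma \ref{lem:sqrt} for $\omega_\pi$. We replace $\Pi$ and $\pi$ by their base changes to $E$. By Corollary \ref{cor:matched}(c), they are still cuspidal and matched, and $\pi$ is still non-dihedral. The representation $\Pi$ is still symplectic with similitude $\omega_\pi$, because base change commutes with $\wedge^2$. This character is now a square. By Proposition \ref{prop:tensor} over $E$, the new $\Pi$ is not of tensor type.

Suppose first that $\Pi\cong A^3\pi\otimes\xi$ for some character $\xi$. Then $A^3\pi$ is cuspidal. The character $\xi$ is bounded, since it is everywhere a summand of $\varphi_{\Pi,v}\otimes\varphi_{A^3\pi,v}^\vee$. By \eqref{eq:CG},
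\[
L(s,\Pi\times\wt\pi)=L(s,\Ad\pi\otimes\xi)\,L(s,A^4\pi\otimes\xi).
\]
By (L6), the right side does not vanish at $\beta$ when $c$ is small. This is a contradiction.

So $\Pi$ is not a twist of $\sym^3\pi$. We apply Section \ref{sec:lift} to the pair $(\Pi,\wt\pi)$, and obtain a bounded isobaric representation $T$ with
\[
L^S(s,T)=L^S(s,\Pi\times\wt\pi).
\]
Some constituent $\sigma$ of $T$ satisfies $L(\beta,\sigma)=0$. By Proposition \ref{prop:constituents}, $T$ is cuspidal, and it is matched with $\one$. On the other hand, \eqref{eq:CG} gives
\[
L^S(s,T\times\Ad\pi)=L^S(s,\Pi\times\wt\pi)\,L^S(s,\Pi\times A^3\wt\pi).
\]
The last factor is holomorphic at $\beta$, so $L(\beta,T\times\Ad\pi)=0$. Proposition \ref{prop:unique} now gives $\Ad\pi\cong\one$, which is absurd. This proves Theorem \ref{thm:main}. \qed

\section{Proof of Zero-Free Region for $L(s,\Pi\times\sym^2\pi)$}\label{sec:proof2}

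Suppose that $\beta+it$ is a zero of $L(s,\Pi\times\sym^2\pi)$ in the region \eqref{eq:region}, and define $Q$ as in Section \ref{sec:proof1}. Replace $\Pi$ by $\Pi\otimes\omega_\pi|\det|^{it}$. Then $\Pi$ is bounded, is matched with $\Ad\pi$, and is still not a twist of $\sym^3\pi$. By Corollary \ref{cor:matched}, Proposition \ref{prop:tensor} and Lemma \ref{lem:classification}, it is symplectic with trivial similitude.

Let $E$ be the quadratic extension given by Lemma \ref{lem:sqrt} for $\omega_\pi$. As before, $\pi_E$ is non-dihedral, and $\Pi_E$ is cuspidal, symplectic with trivial similitude, and matched with $\Ad\pi_E$. In particular, $\Pi_E$ has no nontrivial self-twist and is not of tensor type.

We check that $\Pi_E$ is not a twist of $\sym^3\pi_E$. Suppose that $\Pi_E\cong A^3\pi_E\otimes\xi$, and let $\xi'$ be the Galois conjugate of $\xi$. Then $\xi'/\xi$ is a self-twist of $\Pi_E$, so $\xi'=\xi$. Hence $\xi=\xi_0\circ N_{E/F}$ for some character $\xi_0$ of $F$. By (L2), $\Pi$ is a twist of $A^3\pi\otimes\xi_0$, contrary to assumption.

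We now work over $E$ and drop the subscript. Apply Section \ref{sec:lift} to the pair $(\Pi,\pi)$, and let $T$ be the resulting bounded representation. By \eqref{eq:CG},
\begin{align*}
L^S(s,T\times\wt\pi)&=L^S(s,\Pi\times\Ad\pi)\,L^S(s,\Pi),\\
L^S(s,T\times A^3\wt\pi)&=L^S(s,\Pi\times\Ad\pi)\,L^S(s,\Pi\times A^4\pi).
\end{align*}
Both products vanish at $\beta$. By the first identity and Proposition \ref{prop:constituents}, $T$ is cuspidal and is matched with $\pi$. By the second identity, $L(\beta,T\times\wt\xi)=0$ for some constituent $\xi$ of $A^3\pi$. Proposition \ref{prop:unique} gives $\xi\cong\pi$.

Consequently
\[
L^S(s,\wt\pi\times A^3\pi)=L^S(s,\Ad\pi)\,L^S(s,A^4\pi)
\]
has a pole at $s=1$. By the last identity in \eqref{eq:CG}, the function $L^S(s,\Ad\pi\times\Ad\pi)$ then has at least a double pole there. This is impossible, since $\Ad\pi$ is cuspidal. This proves Theorem \ref{thm:sym2}. \qed

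\end{document}
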